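\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}

\title{On arboreal skeleta, symmetric forms, and Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-Gavela, Large and Ward showed that the Chern classes of a Weinstein manifold with an arboreal skeleton satisfy $c_{2k+1}=c_1c_{2k}$ once $2$ is inverted. We give a short proof. Averaging the tangent planes of the skeleton with a single partition of unity produces a complex symmetric form of corank at most one on the tangent bundle, and all the relations then follow from the vanishing of one Euler class. The argument also shows that $4(c_{2k+1}-c_1c_{2k})=0$ in integral cohomology.
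\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a Weinstein manifold $X^{2n}$, not necessarily of finite type, and make $TX$ a Hermitian vector bundle by choosing a compatible almost complex structure. This note concerns the following conditions:
\begin{enumerate}
\item $X$ admits an arboreal skeleton.
\item $TX$ carries a continuous complex symmetric bilinear form whose kernel has dimension at most one at every point.
\item $c_{2k+1}(X)=c_1(X)c_{2k}(X)$ in $H^{4k+2}(X;\bZ[\frac12])$ for every $k\geq1$.
\end{enumerate}

Condition (1) asks that, after a Weinstein homotopy, the skeleton be locally symplectomorphic to the standard arboreal models of \cite{AGEN1}. We allow the models with boundary as well. The implication (1) $\Rightarrow$ (3) is due to \'Alvarez-Gavela, Large and Ward \cite[Theorem 1.2]{AGLW}. We prove it in a slightly sharper form.

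\begin{theorem}\label{thm:main}
Let $X$ be a Weinstein manifold admitting an arboreal skeleton. Then for every $k\geq1$,
\[
4\big(c_{2k+1}(X)-c_1(X)c_{2k}(X)\big)=0\quad\text{in }H^{4k+2}(X;\bZ).
\]
In particular, \textup{(3)} holds.
\end{theorem}

The proof passes through condition (2), and its geometric content is the following statement.

\begin{theorem}\label{thm:form}
Condition \textup{(1)} implies condition \textup{(2)}.
\end{theorem}

A Lagrangian plane in a Hermitian vector space determines a nondegenerate complex symmetric form, and forms, unlike planes, can be averaged. The tangent planes of an arboreal skeleton vary discontinuously, but each jump preserves a hyperplane, so it changes the form by a term of rank at most one. An identity for $2\times2$ minors then shows that a sufficiently local average drops rank by at most one.

\begin{example}
The integral statement detects more than (3) does. Let $X=\bP^7\setminus D$ with $D$ smooth of degree $64$, and let $h\in H^2(X;\bZ)$ be the hyperplane class. By the Lefschetz hyperplane theorem and the Gysin sequence, $h$ and $h^3$ have order $64$. As $c(X)=(1+h)^8$, condition (3) holds trivially. However, $4(c_1c_2-c_3)=672\,h^3\neq0$, so $X$ has no arboreal skeleton.
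\end{example}

\subsection{Earlier work}

The relation $c_3=c_1c_2$ was announced as an obstruction to arborealization in \cite{AGEN2}, where the underlying tangential structure is credited to Pardon and the computation to Galatius. In \cite{AGLW} this structure is called an $\cI$-structure, and the proof given there is the only earlier one we know. It builds an $\cI$-structure from co-isotropic distributions which collar the smooth pieces of the skeleton. This takes several contractibility lemmas, an induction over rooted trees to control the corners of the pieces, and an induction over the strata. The relations are then read off from the cohomology of a homotopy pushout of classifying spaces. Our proof needs none of these steps, although it does recover the $\cI$-structure (Remark \ref{rem:I}).

Symmetric forms of corank at most one were used by Ward \cite[Section 3]{W} to produce $\cI$-structures when $\dim X\leq10$, where such forms exist by obstruction theory. Their effect on Chern classes is classical. Up to sign, $4(c_1c_2-c_3)$ is the class of the locus of corank at least two \cite{JLP,HT}, and the higher relations belong to the theory of polynomials supported on degeneracy loci \cite{P}. We include a direct proof. The identity for minors is of a kind familiar in the calculus of variations, see for instance \cite{S}, and the Liouville retraction in Lemma \ref{lem:retract} is standard and also appears in \cite{AGLW}. The new step is the construction of the form from the skeleton by averaging.

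\subsection{Structure of the article}

Section \ref{sec:forms} contains two propositions about vector bundles. Section \ref{sec:arb} applies them to arboreal skeleta and proves Theorems \ref{thm:main} and \ref{thm:form}. The article \cite{AGLW} also gives an independent obstruction to Maslov data. For completeness, Section \ref{sec:Maslov} records a shortened version of their argument for it, which is not used elsewhere.

\section{Symmetric forms}\label{sec:forms}

\subsection{Definitions}

In this section $E\to X$ is a Hermitian vector bundle of rank $n\geq 1$ over an arbitrary manifold. A real $n$-plane in a fiber is \emph{Lagrangian} if the Hermitian product is real on it. A \emph{form} is a complex symmetric bilinear form, which we also view as a linear map to the dual space. Its \emph{corank} is the complex dimension of its kernel.

\begin{definition}
Let $K\subset X$ be any subset, and let $\tau(x)\subset E_x$, $x\in K$, be Lagrangian planes, with no continuity assumed. We say that $\tau$ has \emph{simple jumps} if, whenever $y_i\to x$ in $K$ and $\tau(y_i)$ converges to a plane $P\subset E_x$, we have $\dim_{\bR}(P\cap\tau(x))\geq n-1$.
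\end{definition}

\subsection{A cohomological obstruction}

\begin{proposition}\label{prop:euler}
Suppose that $E$ carries a continuous form $q$ of corank at most one everywhere. Then its integral Chern classes satisfy $4(c_{2k+1}-c_1c_{2k})=0$ for all $k\geq1$.
\end{proposition}

\begin{proof}
On the bundle of lines $\bP(E)$, let $\ell\subset E$ be the tautological line bundle and $\ell^\perp$ its Hermitian complement. Put $t=c_1(\ell^*)$, so that $c_1(\ell^\perp)=t+c_1$. Consider the section
\[
\big(\,q|_{\ell\times E},\ \det (q|_{\ell^\perp})\,\big)\qquad\text{of}\qquad(\ell^*\otimes E^*)\oplus(\det\ell^\perp)^{\otimes(-2)}.
\]
Where the first component vanishes, $\ell$ is the whole kernel of $q$, so by symmetry $q$ is nondegenerate on the complement $\ell^\perp$. Thus the section vanishes nowhere, and the Euler class of this bundle is zero. The same is true of $\ell^*\otimes E$, which has the tautological section. That is,
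\[
2(t+c_1)\sum_{j=0}^n(-1)^jc_jt^{n-j}=0,\qquad\qquad\sum_{j=0}^nc_jt^{n-j}=0 .
\]
Multiply the second equation by $2(t-c_1)$, and write $a_j=c_j-c_1c_{j-1}$, with $a_0=1$. The two equations become
\[
2\sum_{j=0}^{n+1}(-1)^ja_jt^{n+1-j}=0,\qquad\qquad2\sum_{j=0}^{n+1}a_jt^{n+1-j}=0 .
\]
Subtracting gives $\sum_{j\text{ odd}}4a_jt^{n+1-j}=0$. Since $a_1=0$, only powers $t^i$ with $i\leq n-2$ occur. These are linearly independent over $H^*(X;\bZ)$ by the Leray--Hirsch theorem, so $4a_j=0$ for all odd $j\leq n+1$. For $j>n+1$ we have $a_j=0$ anyway.
\end{proof}

\subsection{Averaging Lagrangian planes}

To compare different fibers, embed $E$ isometrically in a trivial bundle $X\times\bC^N$. For a form $b$ on $\bC^N$ and a point $z\in X$, let $b^z:E_z\to E_z^*$ be the restriction of $b$ to $E_z$. Let $\delta(b)$ be the operator norm of $\Lambda^2b$. It is continuous in $b$, it vanishes when $b$ has rank at most one, and it satisfies $\delta(-b)=\delta(b)$. Since restriction does not increase norms,
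\begin{equation}\label{eq:delta}
|b^zu\wedge b^zv|\leq\delta(b)\qquad\text{for all orthonormal }u,v\in E_z.
\end{equation}

An orthonormal basis $e_1,\dots,e_n$ of a Lagrangian plane $P\subset E_x$ is a unitary basis of $E_x$. With the Hermitian product linear in its first variable, set
\[
b_P(u,v)=\sum_{j=1}^n\langle u,e_j\rangle\langle v,e_j\rangle,\qquad u,v\in\bC^N .
\]
This form is independent of the basis and continuous in $(x,P)$. It has two further properties.
\begin{enumerate}
\item[(i)] The map $b_P^x$ is an isometry, since its matrix in the basis $(e_j)$ is the identity.
\item[(ii)] If $P,P'\subset E_x$ share a hyperplane, then $\delta(b_P-b_{P'})=0$. Indeed, choose bases sharing $e_1,\dots,e_{n-1}$. Their last vectors are then proportional over $\bC$, so $b_P-b_{P'}$ is a multiple of the rank one form $\langle u,e_n\rangle\langle v,e_n\rangle$.
\end{enumerate}

\begin{proposition}\label{prop:average}
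Suppose that $E$ has a field of Lagrangian planes $\tau$ with simple jumps along $K\subset X$. Then over some open set $\Omega\supset K$ it carries a continuous form of corank at most one everywhere.
\end{proposition}

\begin{proof}
Write $b_x=b_{\tau(x)}$ for $x\in K$. By (ii) and the compactness of the Lagrangian Grassmannian, $\delta(b_x-b_y)\to0$ as $y\to x$ in $K$. Fix a distance function $d$ on $X$. By this observation and (i), each $x\in K$ has a radius $r_x>0$ such that
\begin{enumerate}
\item[(a)] $\delta(b_x-b_y)\leq\frac12$ for all $y\in K$ with $d(x,y)<2r_x$;
\item[(b)] $|b_x^zu\wedge b_x^zv|>\frac34$ for all $z\in X$ with $d(x,z)<r_x$ and all orthonormal $u,v\in E_z$.
\end{enumerate}
Let $U_x$ be the open ball of radius $r_x$ about $x$. If $U_x$ meets $U_y$, then $d(x,y)<2\max(r_x,r_y)$, so applying (a) at the center of the larger ball gives $\delta(b_x-b_y)\leq\frac12$. Choose a locally finite partition of unity $(\rho_x)_{x\in K}$ on $\Omega=\bigcup_xU_x$, with $\rho_x$ supported in $U_x$, and define a continuous form on $E|_\Omega$ by
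\[
q_z=\sum_x\rho_x(z)\,b_x^z .
\]

Suppose that $\ker q_z$ contains two orthonormal vectors $u,v$. Put $w(b)=b^zu\wedge b^zv$ and $m=\sum_y\rho_y(z)w(b_y)$. For any $x$ with $\rho_x(z)>0$, expanding the wedge product gives
\[
\sum_y\rho_y(z)\,w(b_x-b_y)\;=\;w(b_x)+m-b_x^zu\wedge q_zv-q_zu\wedge b_x^zv\;=\;w(b_x)+m .
\]
All the balls which contribute contain $z$, so by \eqref{eq:delta} the left side has norm at most $\frac12$. Thus $|w(b_x)+m|\leq\frac12$. Averaging this over $x$ with the weights $\rho_x(z)$ gives $|2m|\leq\frac12$. Hence $|w(b_x)|\leq\frac12+\frac14$, which contradicts (b).
\end{proof}

\section{Arboreal skeleta}\label{sec:arb}

\subsection{Weinstein manifolds}

Let $X$ be a Weinstein manifold with Liouville flow $\varphi^t$ and exhausting Lyapunov function $\phi>0$. The sets $W_j=\{\phi\leq j\}$, $j\geq 1$, are compact, and the backward flow maps each of them into itself. The skeleton is $\cK=\bigcup_j\bigcap_{t>0}\varphi^{-t}(W_j)$.

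\begin{lemma}\label{lem:retract}
For every open set $\Omega\supset\cK$, the identity of $X$ is homotopic to a map with image in $\Omega$.
\end{lemma}

\begin{proof}
As $t\to\infty$, the compact sets $\varphi^{-t}(W_j)$ decrease to a subset of $\Omega$. They therefore lie in $\Omega$ for all $t$ beyond some $T_j\geq0$. Choose a continuous function $f$ on $[0,\infty)$ with $f>T_j$ on $[j-1,j]$ for every $j$, and use the homotopy $x\mapsto\varphi^{-sf(\phi(x))}(x)$, $0\leq s\leq1$.
\end{proof}

\subsection{Arboreal singularities}

The standard models are defined in \cite[Section 2]{AGEN1}. Each is the union of the zero section of some $T^*\bR^m$ with the positive conormals of finitely many quadrants, each quadrant lying in a smooth graphical hypersurface through the origin. A model may then be multiplied by copies of $\bR\subset T^*\bR$, or of $\bR_{\geq0}$ if boundary is allowed.

We enlarge each positive conormal to the full conormal bundle of the whole hypersurface. This shows that every point $x$ of an arboreal skeleton $\cK$ is the origin of a symplectic chart, with values in $T^*\bR^n$, in which
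\begin{equation}\label{eq:model}
Q\subset\cK\subset L_0\cup L_1\cup\dots\cup L_s .
\end{equation}
Here $L_0$ is the zero section, $Q$ is an open subset of $L_0$ with $x$ in its closure, and for $a\geq1$ the Lagrangian $L_a$ is the conormal bundle of a smooth, properly embedded hypersurface $\Gamma_a\subset L_0$ through $x$. This is all that we use about arboreal singularities. Choose one such chart at each $x\in\cK$, and put $\tau(x)=T_xL_0$.

\begin{lemma}\label{lem:jumps}
The field $\tau$ has simple jumps along $\cK$.
\end{lemma}

\begin{proof}
Work in the chart at $x$, and let $y\in\cK$ lie in this chart. Let $Q'\subset L_0'$ be the corresponding sets for the chart at $y$, shrunk so as to lie in the chart at $x$. By \eqref{eq:model}, the manifold $Q'$ is covered by the finitely many closed subsets $Q'\cap L_a$, $0\leq a\leq s$, so the union of their interiors is dense in $Q'$. Hence for some $a$ the point $y$ is a limit of interior points of $Q'\cap L_a$. At such points $L_0'$ and $L_a$ have the same tangent plane. By continuity, $y\in L_a$ and $\tau(y)=T_yL_a$.

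It follows that any limit of planes $\tau(y_i)$ with $y_i\to x$ is one of the planes $T_xL_a$. For $a=0$ this is $\tau(x)$. For $a\geq1$ we have $\Gamma_a\subset L_a\cap L_0$, so $T_xL_a$ shares the hyperplane $T_x\Gamma_a$ with $\tau(x)$.
\end{proof}

\subsection{Symmetric forms and Chern classes for arboreal skeleta}

\begin{proof}[Proof of Theorem \ref{thm:form}]
A Weinstein homotopy does not change the isomorphism class of the complex bundle $TX$, so we may assume that $\cK$ is arboreal. Lemma \ref{lem:jumps} and Proposition \ref{prop:average} give a continuous form of corank at most one on $TX|_\Omega$, for some open set $\Omega\supset\cK$. Pull it back by the map $g:X\to\Omega$ of Lemma \ref{lem:retract}. Since $g$ is homotopic in $X$ to the identity, $g^*TX\simeq TX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:euler} to the form given by Theorem \ref{thm:form}.
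\end{proof}

\begin{remark}\label{rem:I}
In concrete terms, an $\cI$-structure is an open cover $X=U\cup V$, a Lagrangian distribution $F$ on $U$, and an isotropic distribution $G$ of rank $n-1$ on $V$, with $G\subset F$ over $U\cap V$. Theorem \ref{thm:form} provides one, which recovers \cite[Theorem 3.34]{AGLW}. We use the eigenspace construction of \cite[Section 3]{W}, attributed there to an idea of Seidel. Assume $n\geq2$, as for $n=1$ one can take $V=X$ and $U=\emptyset$.

The self-adjoint operator representing $\operatorname{Re}q$ anticommutes with $J$. Its eigenvalues are therefore $\pm\lambda_j$ with $\lambda_1\geq\dots\geq\lambda_n\geq0$, and the corank condition says that $\lambda_{n-1}>0$. So the open sets $U=\{\lambda_n>0\}$ and $V=\{\lambda_{n-1}>\lambda_n\}$ cover $X$. Let $F$ and $G$ be spanned by the eigenvectors for the top $n$ and the top $n-1$ eigenvalues respectively. They are continuous because of the spectral gaps. They are isotropic because $J$ carries them into the negative eigenspaces.
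\end{remark}

\section{The Maslov obstruction}\label{sec:Maslov}

We recall the setting of \cite[Section 4.1]{AGLW}. The space $Y=B^2\mathrm{Pic}(\bS)$ is simply connected, with $\pi_2Y=\bZ$, $\pi_3Y=\bZ/2$, and $\pi_iY=\pi^s_{i-3}$ for $i\geq4$. \emph{Maslov data} on $X$ is a nullhomotopy of the classifying map $X\to BU$ of $TX$ followed by
\[
\mu:BU\to B(U/O)\to Y .
\]
The second arrow is an isomorphism on $\pi_2$, and on $\pi_i$ for $i\geq4$ it is the $J$-homomorphism $\pi_{i-3}O\to\pi^s_{i-3}$. The proof below is that of \cite{AGLW}, with the relative Hurewicz theorem in place of a spectral sequence.

\begin{theorem}[{\cite[Theorem 1.3]{AGLW}}]
Suppose that $X$ admits Maslov data and that $c_1(X),\dots,c_{p-1}(X)$ vanish in $H^*(X;\bZ/p)$ for an odd prime $p$. Then so does $c_p(X)$.
\end{theorem}

\begin{proof}
Localize the classifying spaces at $p$, which does not affect their mod $p$ cohomology. Then $\pi^s_i=0$ for $0<i<2p-3$, while $\pi^s_{2p-3}=\bZ/p$ lies in the image of $J$ \cite[Chapter 1]{R}. For even $i$ the map $\pi_iBU\to\pi_iB(U/O)$ is onto, because its cokernel embeds in $\pi_{i-2}O$, which is $0$ or $\bZ/2$ before localization. Hence $\mu$ is onto on $\pi_2$ and on $\pi_{2p}$.

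It follows that $BU(1)\to BU\to Y$ is an isomorphism on $\pi_i$ for $i<2p$, and that $\pi_{2p}(Y,BU(1))=\pi_{2p}Y=\bZ/p$. The relative Hurewicz theorem now yields a class $\alpha\in H^{2p}(Y;\bZ/p)$ which is nonzero on a generator of $\pi_{2p}Y$. So $\mu^*\alpha$ is a polynomial in $c_1,\dots,c_p$ which is nonzero on some map $S^{2p}\to BU$. Products vanish on a sphere, so the coefficient of $c_p$ in $\mu^*\alpha$ is nonzero. Maslov data forces $\mu^*\alpha$ to pull back to zero on $X$, and the theorem follows.
\end{proof}

\end{document}
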